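\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\def\endpf{\hfill$\bullet$\medskip}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\km}{{\mathfrak g}}
\newcommand{\Ln}{{\mathfrak n}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\upi}{{\underline{\pi}}}
\newcommand{\ulam}{{\underline{\lambda}}}
\newcommand{\id}{{\rm id}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\tF}{{}^t\!F}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\pa}[2]{\langle #1,\alpha_{#2}^\vee\rangle}

\begin{document}
\title{Standard monomials, the dual canonical basis and $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
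\maketitle

\begin{abstract}
Caldero and Littelmann proved that a standard monomial whose defining chain runs along a reduced decomposition is, up to a root of unity, the dual canonical basis element with the same label. We prove this by one induction, whose step is an $\mathfrak{sl}_2$ argument. No multiplicative property of the dual canonical basis is needed, and the proof applies to every biperfect basis.
\end{abstract}

\section*{Introduction}

Let $G$ be a simply connected complex semisimple group, $B$ a Borel subgroup, and $U^-$ the unipotent radical of an opposite Borel subgroup. For a dominant weight $\lam$, the space $H^0(G/B,\cl_\lam)=V(\lam)^*$ embeds in $\bc[U^-]$. Once $\lam$ is written as a sum of dominant weights, this space has two bases indexed by the standard tuples $\upi$ of L--S paths. One consists of Littelmann's standard monomials $p_\upi$ \cite{L4}, which are built with a quantum group at a root of unity. The other consists of the elements $b^*_\upi$ of the dual canonical basis. The two differ in general; see \cite{Ro} for recent progress on the triangularity of the base change.

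Caldero and Littelmann \cite{CL} showed that $p_\upi=b^*_\upi$, up to a root of unity, whenever $\upi$ has a defining chain made of initial subwords of one reduced decomposition. Their proof, the only one we know, has four ingredients. A divisibility lemma, together with the multiplicative properties of the dual Frobenius maps \cite{L4,KL}, turns $p_\upi$ into a monomial in minors. Caldero's theorem on adapted algebras \cite{Ca} places this monomial in the dual canonical basis; that theorem rests in turn on $q$-commutation, the bar involution and string parameters. Finally, a congruence in the crystal lattice \cite{LNT} identifies the label.

The proof given here (Theorem~\ref{main}) uses none of the four. Let $s_i$ be the first letter of the reduced decomposition. The vector $p_\upi$ need not lie at the end of an $\mathfrak{sl}_2$-string in $V(\lam)^*$. But one reads off from its definition that it belongs to a possibly smaller module $V(\mu)^*\subset\bc[U^-]$ in which it does. The other end of the string is the standard monomial obtained by deleting the letter $s_i$. If one end of such a string is in the dual canonical basis, then so is the other. Induction now gives membership in the basis and the label at the same time. That monomials in the minors belong to the basis at $q=1$ becomes a consequence of the argument (Corollary~\ref{minors}).

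The tools are old. The study of a basis through its highest derivatives goes back to Kashiwara \cite{K2} and Berenstein--Zelevinsky \cite{BZ}, and was axiomatized in \cite{BK,BKK}. Lemma~\ref{rigid} is a form of the familiar behaviour of the upper global basis at the ends of strings \cite[\S5]{K2}. Letters are deleted one at a time in \cite[\S1.8]{Ca}, on the level of crystals, and in \cite{Mc}, for a single minor. Divided powers are evaluated on tensor products of extremal vectors in \cite{L4}, much as in Lemma~\ref{step}. What we add is the change of module at each step, which lets this induction run on the standard monomials themselves.

Sections~\ref{notation}, \ref{frobenius} and \ref{paths} recall the definitions and the basic facts we use. The proof is in Sections~\ref{extremal} and \ref{comparison}, and Section~\ref{examples} illustrates it for $\mathfrak{sl}_3$.

\section{Notation}\label{notation}

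Let $\km$ and $\Ln^-$ be the Lie algebras of $G$ and $U^-$. We write $\al_i$, $\varpi_i$, $s_i$ and $F_i$ for the simple roots, the fundamental weights, the simple reflections of the Weyl group $W$, and the Chevalley generators of $\Ln^-$. The sign $\doteq$ means equality up to multiplication by a root of unity.

We identify $A=\bc[U^-]$ with the graded dual of $U(\Ln^-)$. An element of $A$ has {\it degree} $\beta$ if it vanishes on all weight spaces except $U(\Ln^-)_{-\beta}$. Set
\[
(\partial_i^{(n)}g)(u)=g(F_i^{(n)}u),\qquad g\in A,\ u\in U(\Ln^-).
\]
Then $\partial_i=\partial_i^{(1)}$ is a derivation of $A$, and $\partial_i^{(n)}=\partial_i^n/n!$.

For $\mu$ dominant, let $V(\mu)$ be the simple module with highest weight vector $v_\mu$. The transpose of $u\mapsto uv_\mu$ identifies $H^0(G/B,\cl_\mu)=V(\mu)^*$ with a subspace $A_\mu$ of $A$. Products of sections become products in $A$, so $A_\mu A_\nu\subset A_{\mu+\nu}$. The usual presentation of $V(\mu)$ says that
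\begin{equation}\label{Amu}
A_\mu=\{g\in A\mid g(uF_j^{(a)})=0\ \hbox{ for all $u$, all $j$ and all } a>\pa{\mu}{j}\}.
\end{equation}

Let $\cb^*\subset A$ be the dual canonical basis at $q=1$. It is homogeneous and contains $1$. It is indexed by the crystal $B(\infty)$, whose maps $\varepsilon_i,\te_i,\tf_i$ we transfer to $\cb^*$. In particular $\tf_i^k\te_i^kb=b$ for $k\le\varepsilon_i(b)$. We need two basic properties (\cite{K1}, \cite[\S5]{K2}, \cite[Ch.~14]{Lu}; see also \cite[\S2.3]{BKK}):
\begin{itemize}
\item[(B1)] Each $A_\mu$ is spanned by a subset of $\cb^*$.
\item[(B2)] If $b\in\cb^*$ and $k=\varepsilon_i(b)$, then $\partial_i^{(k)}b=\te_i^kb\in\cb^*$ and $\partial_i^{k+1}b=0$.
\end{itemize}

\section{Extremal functions}\label{extremal}

\begin{defn}\rm
Let $n\ge0$ be an integer. An element $g\in A$ of degree $\beta$ is {\it $i$-extremal of order $n$} if $\partial_i^{n+1}g=0$ and $g\in A_\mu$ for some dominant weight $\mu$ with $\pa{\mu-\beta}{i}=-n$.
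\end{defn}

Suppose that $g$ and $g'$ are $i$-extremal of orders $n$ and $n'$. By the Leibniz rule and the inclusion $A_\mu A_{\mu'}\subset A_{\mu+\mu'}$, the product $gg'$ is $i$-extremal of order $n+n'$, and
\begin{equation}\label{leibniz}
\partial_i^{(n+n')}(gg')=(\partial_i^{(n)}g)(\partial_i^{(n')}g').
\end{equation}

\begin{lem}\label{rigid}
If $g$ is $i$-extremal of order $n$ and $\partial_i^{(n)}g=b'\in\cb^*$, then $g=\tf_i^nb'$.
\end{lem}

\noindent{\it Proof.}
Take $\beta$ and $\mu$ as in the definition. By (B1), $g=\sum_{b\in S}c_bb$, where all $c_b\ne0$ and $S\subset\cb^*\cap A_\mu$ consists of elements of degree $\beta$. Since $\pa{\mu-\beta}{i}=-n$, the representation theory of $\mathfrak{sl}_2$ gives $V(\mu)_{\mu-\beta}\subset F_i^nV(\mu)$. Hence $\partial_i^nb\ne0$, that is $\varepsilon_i(b)\ge n$, for every $b\in S$. Let $k$ be the maximum of $\varepsilon_i$ on $S$. By (B2),
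\[
\partial_i^{(k)}g=\sum_{b\in S,\ \varepsilon_i(b)=k}c_b\,\te_i^kb .
\]
The $\te_i^kb$ are distinct basis elements, so the sum is not zero, and $k=n$. Therefore the sum runs over all of $S$ and equals $b'$. It follows that $S=\{\tf_i^nb'\}$ and that the coefficient is $1$.
\endpf

\section{The Frobenius splitting}\label{frobenius}

We use the setting of \cite{L4,CL}. Let the $d_i$ be the smallest positive integers making $(d_i\pa{\al_j}{i})$ symmetric, and let $d$ be their least common multiple. The Lie algebra ${}^t\km$ with the transposed Cartan matrix has simple roots $\gamma_i=\al_i/d_i$, simple coroots $d_i\al_i^\vee$ and Weyl group $W$. A dominant weight of $\km$ is thus also one of ${}^t\km$.

Let $L$ be a positive even integer (the $\overline\ell$ of \cite{CL}) and $\xi\in\bc$ a primitive $2dL$-th root of unity. Let $U_\xi({}^t\km)$ be the divided power form of the quantum group at $q=\xi$. Lusztig's splitting \cite[Ch.~35]{Lu} is the algebra homomorphism
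\[
\Fr':U(\Ln^-)\longrightarrow U_\xi({}^t\Ln^-),\qquad F_i^{(a)}\longmapsto\tF_i^{(Ld_ia)}.
\]
It multiplies weights by $L$.

The Weyl module $V_\xi(\lam)$, with highest weight vector $v_\lam$, has the character of the simple ${}^t\km$-module of highest weight $\lam$. On a tensor product of weight vectors, the coproduct gives
\begin{equation}\label{coproduct}
\tF_i^{(a)}(z_1\otimes\cdots\otimes z_L)=\sum_{a_1+\cdots+a_L=a}\xi^{*}\;\tF_i^{(a_1)}z_1\otimes\cdots\otimes\tF_i^{(a_L)}z_L .
\end{equation}
Each $*$ is an integer determined by $i$, the $a_j$ and the weights of the $z_j$. Its value will not matter.

The weight space of weight $w\lam$ is spanned by the extremal vector $v_{w\lam}$. These vectors are normalized by $v_{w\lam}=\tF_i^{(k)}v_{s_iw\lam}$ whenever $s_iw<w$, where $k=-d_i\pa{w\lam}{i}\ge0$. Let $b_w^\lam$ be the linear form with value $1$ on $v_{w\lam}$ which vanishes on the other weight spaces. With $w$ and $k$ as above, $w\lam+a\gamma_i$ is not a weight for $a>k$. Hence
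\begin{equation}\label{top}
b_w^\lam\circ\tF_i^{(k)}=b^\lam_{s_iw},\qquad b_w^\lam\circ\tF_i^{(a)}=0\ \ (a>k),\qquad b_\id^\lam\circ\tF_i^{(a)}=0\ \ (a>0).
\end{equation}

\section{Paths and standard monomials}\label{paths}

An {\it L--S path} $\pi=(\tau_0>\cdots>\tau_s;\,a_1<\cdots<a_s)$ of shape $\lam$ is given by cosets $\tau_j\in W/W_\lam$ and rational numbers $a_j\in(0,1)$. One requires that $\tau_{j-1}$ be joined to $\tau_j$ by a chain of Bruhat covers $\kappa>s_\beta\kappa$ with $a_j\langle\kappa\lam,\beta^\vee\rangle\in\bz$. We view $\pi$ as the path which starts at $0$ and has direction $\tau_j\lam$ on $[a_j,a_{j+1}]$, where $a_0=0$ and $a_{s+1}=1$.

A tuple $\upi=(\pi_1,\ldots,\pi_m)$ of L--S paths of shapes $\ulam=(\lam_1,\ldots,\lam_m)$ is identified with the concatenated path. It is {\it standard} if the cosets of $\pi_1,\ldots,\pi_m$, read in this order, lift to a weakly decreasing sequence in $W$. Such a lift is a {\it defining chain}.

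The root operators $e_i,f_i$ send an L--S path to an L--S path of the same shape or to $0$. For an L--S path $\pi$, and so for a concatenation of L--S paths, the minimum and the final value of $h_i(x)=\pa{\pi(x)}{i}$ are integers (\cite{L1}, \cite[\S4]{L2}). We need the operators only when $h_i$ first weakly decreases, to $-n$ say, and then weakly increases. If $n>0$, then $e_i$ by definition applies $s_i$ to the directions of the piece on which $h_i$ falls from $-n+1$ to $-n$. Repeating this gives:
\begin{itemize}
\item[(P)] If $h_i$ weakly decreases up to time $x_0$ and weakly increases afterwards, then $n=-h_i(x_0)$ is a nonnegative integer, and $e_i^n\pi$ is obtained by applying $s_i$ to all directions before $x_0$.
\end{itemize}

The standard tuples of shape $\ulam$ form a crystal isomorphic to that of $V(\lam_1+\cdots+\lam_m)$ (\cite{L2}, \cite[Theorem~10.1]{L3}, \cite{Jo,K3}). This isomorphism is what defines the label of $b_\upi^*\in\cb^*$. Explicitly, $b_\upi^*=1$ if all cosets of $\upi$ are trivial, and
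\begin{equation}\label{label}
b^*_\upi=\tf_i^n\,b^*_{e_i^n\upi}\qquad\hbox{whenever }e_i^n\upi\ne0 .
\end{equation}

Given an L--S path $\pi$ of shape $\lam$, choose $(L,\xi)$ as in Section~\ref{frobenius} so that all $La_j$ are integers. A {\it word} of $\pi$ is a sequence $(w_1,\ldots,w_L)$ in $W$ such that $\pi$ has direction $w_j\lam$ on $[\frac{j-1}L,\frac jL]$. The {\it path vector} of \cite{L4,CL}, written as an element of $A$, is
\begin{equation}\label{pathvector}
p_\pi(u)=(b^\lam_{w_1}\otimes\cdots\otimes b^\lam_{w_L})\bigl(\Fr'(u)\,v_\lam^{\otimes L}\bigr).
\end{equation}
It does not depend on the choice of the word, and it has degree $\lam-\pi(1)$. In \cite{CL} the smallest possible $L$ is taken; we allow any. The {\it standard monomial} of a standard tuple is $p_\upi=p_{\pi_1}\cdots p_{\pi_m}$, where each factor has its own $(L,\xi)$.

\section{Comparison of the two bases}\label{comparison}

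\begin{defn}\rm
Let $s_{i_1}\cdots s_{i_r}$ be a reduced decomposition of an element of $W$. Put $y_0=\id$ and $y_j=s_{i_1}\cdots s_{i_j}$. A standard tuple is {\it compatible} with the decomposition if it has a defining chain with entries in $\{y_0,\ldots,y_r\}$.
\end{defn}

For decompositions of the longest element, the following is the main theorem of \cite{CL}.

\begin{thm}\label{main}
If the standard tuple $\upi=(\pi_1,\ldots,\pi_m)$ is compatible with a reduced decomposition, then $p_\upi\doteq b_\upi^*$ in $\bc[U^-]$.
\end{thm}

We first treat one letter and one factor.

\begin{lem}\label{step}
Let $\pi$ be an L--S path of shape $\lam$ with a word $(w_1,\ldots,w_L)$. Suppose that, for some $0\le t\le L$, we have $s_iw_j<w_j$ for $j\le t$ and $w_j=\id$ for $j>t$. Then
\[
n=-\frac1L\sum_{j\le t}\pa{w_j\lam}{i}
\]
is a nonnegative integer, and $\pi'=e_i^n\pi$ has the word $(s_iw_1,\ldots,s_iw_t,\id,\ldots,\id)$. The path vector $p_\pi$ is $i$-extremal of order $n$, and $\partial_i^{(n)}p_\pi\doteq p_{\pi'}$, where both vectors are formed with the same $(L,\xi)$.
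\end{lem}

\noindent{\it Proof.}
The assertions on $n$ and $\pi'$ are (P) with $x_0=t/L$. Let $\phi$ and $\phi'$ be the linear forms on $V_\xi(\lam)^{\otimes L}$ which appear in (\ref{pathvector}) for $\pi$ and $\pi'$.

{\it The derivatives.} Put $k_j=-d_i\pa{w_j\lam}{i}$ for $j\le t$ and $k_j=0$ for $j>t$, so that $\sum k_j=Ld_in$. By (\ref{top}), $\phi$ kills a term of (\ref{coproduct}) unless $a_j\le k_j$ for all $j$. For $a>Ld_in$ no term is left. For $a=Ld_in$ only the term with all $a_j=k_j$ is left, so $\phi\circ\tF_i^{(Ld_in)}\doteq\phi'$. Since $\Fr'$ is an algebra homomorphism, we get $\partial_i^{n+1}p_\pi=0$ and $\partial_i^{(n)}p_\pi\doteq p_{\pi'}$.

{\it The smaller module.} Put $c=\frac{L-t}L\pa{\lam}{i}$. Then $\pa{\pi(1)}{i}=c-n$, so $c$ is an integer and $\mu=\lam-c\varpi_i$ is a dominant weight. The degree $\beta=\lam-\pi(1)$ of $p_\pi$ satisfies $\pa{\mu-\beta}{i}=-n$. It remains to show that $p_\pi\in A_\mu$.

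Let $M$ be spanned by the tensors of weight vectors in which one of the last $L-t$ factors has weight different from $\lam$. This space is stable under $U_\xi({}^t\Ln^-)$ and killed by $\phi$. Let $\al_j$ be any simple root and let $a>\pa{\mu}{j}$. As $\pa{\mu}{j}\ge\frac tL\pa{\lam}{j}$, we have $Ld_ja>t\,d_j\pa{\lam}{j}$. But $\tF_j^{(k)}v_\lam=0$ for $k>d_j\pa{\lam}{j}$. So in every nonzero term of the expansion (\ref{coproduct}) of $\tF_j^{(Ld_ja)}v_\lam^{\otimes L}$, one of the last $L-t$ factors is lowered. This vector therefore lies in $M$, and $p_\pi(uF_j^{(a)})=0$ for all $u$. By (\ref{Amu}), $p_\pi\in A_\mu$.
\endpf

\noindent{\it Proof of Theorem~\ref{main}.}
We use induction on the length $r$ of the decomposition, keeping the pair $(L,\xi)$ of each factor fixed. For $r=0$ both sides are $1$. Let $r>0$ and $i=i_1$.

The defining chain provides words for $\pi_1,\ldots,\pi_m$. Written one after the other, they form a weakly decreasing sequence in $\{y_0,\ldots,y_r\}$. The entries $\id$ come last, and all other entries satisfy $s_iy_j<y_j$. So Lemma~\ref{step} applies to each $\pi_k$ and gives an integer $n_k$ and a path $\pi_k'$. For the same reason (P) applies to the concatenation, and gives
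\[
\upi':=(\pi_1',\ldots,\pi'_m)=e_i^n\upi,\qquad n=n_1+\cdots+n_m .
\]
The words of $\upi'$ arise by replacing each $y_j\ne\id$ by $s_{i_2}\cdots s_{i_j}$, so they still form a weakly decreasing sequence. Keeping one entry for each segment of each $\pi_k'$, we obtain a defining chain. Thus $\upi'$ is compatible with $s_{i_2}\cdots s_{i_r}$.

By Lemma~\ref{step}, the product $p_\upi$ is $i$-extremal of order $n$. By (\ref{leibniz}) and the induction hypothesis,
\[
\partial_i^{(n)}p_\upi\doteq p_{\upi'}\doteq b^*_{\upi'} .
\]
Lemma~\ref{rigid} and (\ref{label}) now give $p_\upi\doteq\tf_i^nb^*_{\upi'}=b^*_\upi$.
\endpf

\begin{rem}\rm
We quoted the integrality of $n$ from the general theory of paths. In the situation of Lemma~\ref{step} it is easily checked. It amounts to $a\pa{\lam}{i}\in\bz$ for $a=t/L$. We may assume $0<t<L$ and $\pa{\lam}{i}>0$, so that $a$ is the last break point of $\pi$. Along the chain of covers from the coset of $w_t$ to that of $\id$, the number $a\pa{\kappa\lam}{i}$ changes by integers, starts $\le0$ and ends $>0$. Either it takes the value $0$, or it changes sign at a cover $\kappa>s_\beta\kappa$. In the second case $s_\beta=s_i$ by the lifting property of the Bruhat order, and the number is an integer by the definition of an L--S path.
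\end{rem}

The same induction gives the converse announced in the introduction of \cite{CL}. Let $p_w^\lam\in A_\lam$ be the minor defined like $b_w^\lam$, but for the $\km$-module $V(\lam)$. Fix a reduced decomposition, and let $\mathcal A\subset A$ be the subalgebra generated by the $p_{y_j}^{\varpi_{i_j}}$, $1\le j\le r$. For the longest element, this is the adapted algebra of \cite{Ca} at $q=1$.

\begin{cor}\label{minors}
{\rm (i)} Let $w_1\ge\cdots\ge w_m$ lie in $\{y_0,\ldots,y_r\}$, let $\lam_1,\ldots,\lam_m$ be dominant, and let $\upi$ be the tuple of straight paths with directions $w_k\lam_k$. Then $p_{w_1}^{\lam_1}\cdots p_{w_m}^{\lam_m}=b^*_\upi\doteq p_\upi$.

{\rm (ii)} Every $b\in\cb^*\cap\mathcal A\cap A_\lam$ is of this form, with $\lam_1+\cdots+\lam_m=\lam$.
\end{cor}

\noindent{\it Proof.}
(i) If $s_iw<w$, the classical version of (\ref{top}) shows that $p_w^\lam$ is $i$-extremal of order $n=-\pa{w\lam}{i}$ and that $\partial_i^{(n)}p^\lam_w=p^\lam_{s_iw}$. Also $p^\lam_\id=1$. So the induction above applies to the product of minors, with $=$ in place of $\doteq$.

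(ii) By (i), the monomials in the generators of $\mathcal A$ lie in $\cb^*$, so $b$ is one of them. Let $\mu$ be the sum of the fundamental weights attached to its factors. For $g\neq 0$, let $\delta_k(g)$ be the largest $a$ with $g(\,\cdot\,F_k^a)\ne0$. This is additive on products, because $g\mapsto g(\,\cdot\,F_k)$ is a derivation of the domain $A$. The $j$-th generator is a nonconstant element of $A_{\varpi_{i_j}}$, so by (\ref{Amu}) its $\delta_k$ equals $\pa{\varpi_{i_j}}{k}$. Hence $\pa{\mu}{k}=\delta_k(b)\le\pa{\lam}{k}$ for all $k$. Now append the factor $p_\id^{\lam-\mu}=1$.
\endpf

\begin{rem}\rm
We have used only the properties of $\cb^*$ listed in Section~\ref{notation}. They hold for every biperfect basis (\cite[\S2]{BKK}, \cite{BK}). So Theorem~\ref{main} and Corollary~\ref{minors} hold for all such bases, among them the Mirkovi\'c--Vilonen basis and the dual semicanonical basis. For products of minors, earlier results of this kind include \cite[\S2.5]{Ba} (one reduced decomposition in type $A$) and \cite[Proposition~7.2]{BGL} (the Mirkovi\'c--Vilonen basis, under a condition on the decomposition). See also \cite{Ba2} for a more restrictive class of bases.
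\end{rem}

\section{Examples}\label{examples}

We revisit two paths from \cite[\S6]{CL}. Let $\km=\mathfrak{sl}_3$, $\lam=2\varpi_1+2\varpi_2$ and $L=2$. Put
\[
x_1=p_{s_1}^{\varpi_1},\quad x_2=p_{s_2}^{\varpi_2},\quad x_{21}=p_{s_2s_1}^{\varpi_1},\quad x_{12}=p_{s_1s_2}^{\varpi_2}.
\]
Then $x_1x_2=x_{12}+x_{21}$. We have $\partial_1x_1=1$, $\partial_1x_{12}=x_2$ and $\partial_1x_2=\partial_1x_{21}=0$, and symmetrically for $\partial_2$.

\begin{exam}\rm
The path $\pi=(s_1s_2s_1,\id;\frac12)$ is compatible with $s_1s_2s_1$. The induction passes through the words $(s_2s_1,\id)$, $(s_1,\id)$ and $(\id,\id)$, with orders $1,2,1$. Up to roots of unity, the path vectors are
\[
x_{12}x_{21}\ \xrightarrow{\ \partial_1\ }\ x_2x_{21}\ \xrightarrow{\ \partial_2^{(2)}\ }\ x_1\ \xrightarrow{\ \partial_1\ }\ 1 .
\]
The change of module is needed at the very first step. In $V(\lam)^*$ the vector $p_\pi$ has weight zero and lies in the middle of its string. Lemma~\ref{step} places it in $V(\varpi_1+2\varpi_2)^*$, where it lies at an end.
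\end{exam}

\begin{exam}\rm
The path $\eta=(s_2s_1,s_1;\frac12)$ is compatible with no reduced decomposition. By \cite[\S6]{CL}, $b_\eta^*=x_{21}^2$ and $p_\eta\doteq x_1x_2x_{21}=x_{21}^2+x_{12}x_{21}$. The operator $\partial_2^{(2)}$ sends both $x_{21}^2$ and $x_1x_2x_{21}$ to $x_1^2$, but only the first is $2$-extremal. Note that $b_\eta^*$ lies in an adapted algebra. So in the converse, Corollary~\ref{minors}(ii), one can prescribe the sum $\lam$ but not the shape $\ulam$.
\end{exam}

\end{document}
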